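\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Rational cycle integrals via the residue theorem]{Rational cycle integrals of meromorphic modular forms via the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the finite rational formula of Alfes-Neumann, Bringmann, and Schwagenscheidt for traces of cycle integrals of meromorphic modular forms. We multiply the modular form by a piecewise polynomial and integrate around the fundamental domain. The modularity of the piecewise polynomial comes from the vanishing of the constant term of a form of weight two. No theta lifts, Maass forms, or regularized integrals are needed.
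\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{The rationality theorem}
Throughout, $k\ge2$ is even, $\Gamma:=\SL_2(\Z)$, and $\cQ_D$ is the set of integral binary quadratic forms $[a,b,c]$ with $b^2-4ac=D$. To a class $\cA\in\cQ_d/\Gamma$ with $d<0$ one attaches the series
\[
f_{k,\cA}(z):=\frac{|d|^{\frac{k+1}{2}}}{\pi}\sum_{Q\in\cA}Q(z,1)^{-k}.
\]
The analogous sums for positive discriminants are cusp forms. They go back to Zagier \cite{Z75}, and Kohnen and Zagier \cite{KZ} proved rationality results for their periods and cycle integrals. For $d<0$ the series is a meromorphic modular form of weight $2k$ for $\Gamma$ that vanishes at $i\infty$ (see \cite{Be}). Its poles form the orbit of a CM point $z_\cA=x_\cA+iy_\cA\in\H$, the root of some form in $\cA$.

For a non-square $D>0$, a form $Q=[a,b,c]\in\cQ_D$, and $z=x+iy\in\H$, put
\[
Q_z:=\frac{a|z|^2+bx+c}{y},\qquad C_Q:=\{z\in\H:Q_z=0\}.
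\]
The semicircle $C_Q$ is oriented counterclockwise if $a>0$ and clockwise if $a<0$. If $f$ is a meromorphic modular form of weight $2k$ for $\Gamma$ with no pole on these semicircles, its $D$-th trace is
\[
\tr_f(D):=\sum_{Q\in\cQ_D/\Gamma}\int_{\Gamma_Q\backslash C_Q}f(z)Q(z,1)^{k-1}dz.
\]
Here $\Gamma_Q$ is the stabilizer of $Q$. We write $\overline\Gamma_\varrho$ for the stabilizer of $\varrho\in\H$ in $\Gamma/\{\pm1\}$.

For the whole paper we fix a weakly holomorphic modular form
\[
F(\tau)=\sum_{\substack{n\gg-\infty\\ n\equiv0,3\ (\mathrm{mod}\ 4)}}a_F(n)q^n\qquad\left(q:=e^{2\pi i\tau}\right)
\]
of weight $\frac32-k$ in the Kohnen plus space for $\Gamma_0(4)$, such that \emph{$a_F(-D)=0$ whenever $D>0$ is a square}. Sums over $D>0$ weighted by $a_F(-D)$ run over the finitely many $D$ with $a_F(-D)\ne0$. Let $\cQ_F$ be the union of the corresponding sets $\cQ_D$, and let $E_F:=\bigcup_{Q\in\cQ_F}C_Q$.

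The purpose of this note is to give a simple proof of the following two theorems of Alfes-Neumann, Bringmann, and Schwagenscheidt \cite[Theorems 1.1 and 1.2]{ABS}.

\begin{theorem}\label{thm rational}
If $z_\cA\notin E_F$ and $a_F(-D)\in\Q$ for all $D>0$, then
\[
\sum_{D>0}a_F(-D)\tr_{f_{k,\cA}}(D)\in\Q.
\]
\end{theorem}

The second theorem identifies this number. Write $D=D_0r^2$ with $D_0$ fundamental, let $L_{D_0}$ be the Dirichlet $L$-function of $(\frac{D_0}{\cdot})$, and set
\begin{equation}\label{eq ck}
c_k(D):=\frac{D^{k-\frac12}\zeta(k)L_{D_0}(k)}{2^{k-3}(2k-1)\zeta(2k)}\sum_{m\mid r}\mu(m)\left(\frac{D_0}{m}\right)m^{-k}\sigma_{1-2k}\left(\frac rm\right).
\end{equation}

\begin{theorem}\label{thm formula}
The numbers $c_k(D)$ are rational. If $z_\cA\notin E_F$, then
\begin{multline*}
\sum_{D>0}a_F(-D)\tr_{f_{k,\cA}}(D)\\
=\frac{\sqrt{|d|}}{|\overline\Gamma_{z_\cA}|}\sum_{D>0}a_F(-D)\Bigg(\frac{c_k(D)}{y_\cA^{k-1}}+4\big(i\sqrt D\big)^{k-1}\sum_{\substack{Q=[a,b,c]\in\cQ_D\\ a<0<Q_{z_\cA}}}P_{k-1}\left(\frac{iQ_{z_\cA}}{\sqrt D}\right)\Bigg),
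\end{multline*}
where $P_{k-1}$ is the Legendre polynomial. The inner sum is finite.
\end{theorem}

\begin{example}\label{example}
For $k=6$ one may take $F=q^{-8}+2q^{-5}+O(1)$. If $\cA$ is the class of $[1,1,1]$, the formula gives $2\tr_{f_{6,\cA}}(5)+\tr_{f_{6,\cA}}(8)=\frac{232}{3}$.
\end{example}

\subsection{A residue formula for the traces}
For $Q\in\cQ_F$ of discriminant $D$ we abbreviate $\lambda(Q):=a_F(-D)$. A sum with no other indication of its range runs over the forms $Q=[a,b,c]\in\cQ_F$ that satisfy the stated inequalities. For $z\in\H\setminus E_F$ define
\begin{equation}\label{eq W}
W(z):=-\kappa+\sum_{a<0<Q_z}\lambda(Q)Q(z,1)^{k-1},\qquad \kappa:=\frac{B_k}{2k}a_F(0),
\end{equation}
where $B_k$ is the Bernoulli number. The sum is finite, and $W$ is a polynomial on each component of $\H\setminus E_F$.

\begin{theorem}\label{thm W}
The function $W$ transforms with weight $2-2k$ under $\Gamma$.
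\end{theorem}

This leads to a formula for the traces of every meromorphic modular form.

\begin{theorem}\label{thm residue}
Let $f$ be a modular form of weight $2k$ for $\Gamma$ that is meromorphic on $\H$ and at $i\infty$ and has no pole on $E_F$. Let $a_f(0)$ be its constant term at $i\infty$. Then
\[
\sum_{D>0}a_F(-D)\tr_f(D)=2\kappa\,a_f(0)-4\pi i\sum_{\varrho}\frac{1}{|\overline\Gamma_\varrho|}\Res_{z=\varrho}\big(f(z)W(z)\big),
\]
where $\varrho$ runs through the poles of $f$ in $\H$ modulo $\Gamma$.
\end{theorem}

\subsection{Outline of the proof and earlier work}
The form $F$ corresponds to a Jacobi form of index one. We multiply it by Kronecker's function, with arguments chosen so that the indices cancel. One Laurent coefficient of the product has weight two, and the vanishing of its constant term gives Theorem~\ref{thm W}. We then integrate the invariant differential $fW\,dz$ around the fundamental domain, as in the proof of the valence formula. The jumps of $W$ produce the cycle integrals, which gives Theorem~\ref{thm residue}. For $f=f_{k,\cA}$ there is a single residue, and it is a sum of Legendre polynomials.

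The proof in \cite{ABS} constructs a regularized Shintani lift of meromorphic forms and computes its Fourier expansion. It then uses a second theta lift \cite{BKV} and the splitting of the locally harmonic Maass forms of Bringmann, Kane, and Kohnen \cite{BKK} into Eichler integrals and a local polynomial. L\"obrich and Schwagenscheidt \cite{LS} replaced the theta lifts by cycle integrals of Petersson's Poincar\'e series. Their argument still uses the splitting from \cite{BKK}, and to reach Theorem~\ref{thm formula} it needs a linear relation, derived from $F$, between Zagier's cusp forms. Further proofs of rationality evaluate regularized Siegel theta lifts. They are due to Alfes-Neumann, Bringmann, Males, and Schwagenscheidt \cite{ABMS} and to Alfes, Funke, Herrero, and Imamo\u{g}lu \cite{AFHI}. These papers also treat other levels, weights, or dimensions, which we do not consider. The results of \cite{ABS} on the Shintani lift itself are neither used nor reproved here.

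Beyond standard complex analysis and basic facts on Dirichlet $L$-functions, we quote three classical results, none of which concerns cycle integrals. They are the correspondence between the plus space and Jacobi forms, the transformation law of Kronecker's function, and the modularity of Cohen's Eisenstein series. The last serves only to express $\kappa$ through the numbers \eqref{eq ck} and is not needed for Theorem~\ref{thm rational}.

Several ingredients are known in other forms. The function $W$ is a combination of the local polynomials of \cite{BKK} (see also \cite{BK}), and the statement of Theorem~\ref{thm W} is implicit in \cite[Section 5]{ABS}. The polynomials in Proposition~\ref{prop identity} occur in the periods computed in \cite{KZ}. That proposition is a dual form of the modularity of their generating series, which is classically described by Rankin--Cohen brackets \cite{Co,KZ,Z99}. The use of Kronecker's function as a generating function in the theory of periods is due to Zagier \cite{Z91}, and the step from Proposition~\ref{prop identity} to Theorem~\ref{thm W} is his computation from \cite{Z99}, moved from the real line to $\H$. The constant $a_F(0)B_k$ also appears in \cite{AFHI}, and the residue theorem is applied to periods along the imaginary axis in \cite{Sa}. Our contribution is to obtain $W$ directly from $F$, and the traces directly from $W$.

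\subsection{Organization of the paper}
Section~\ref{sec prelim} states the results that we quote. Theorems~\ref{thm W} and~\ref{thm residue} are proved in Sections~\ref{sec W} and~\ref{sec residue}, and Section~\ref{sec final} deduces Theorems~\ref{thm rational} and~\ref{thm formula}. Section~\ref{sec numerical} works out Example~\ref{example}.

\section{Preliminaries}\label{sec prelim}

\subsection{Quadratic forms and geodesics}\label{sec geodesics}
For $M=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in\Gamma$ one has
\begin{equation}\label{eq action}
(Q\circ M)(z,1)=(\gamma z+\delta)^2Q(Mz,1),\qquad (Q\circ M)_z=Q_{Mz}.
\end{equation}
The region $Q_z>0$ lies to the right of $C_Q$, so $C_{Q\circ M}=M^{-1}C_Q$ as oriented curves. The set $\cQ_F$ and the function $\lambda$ are invariant under $\Gamma$, under $Q\mapsto-Q$, and under $b\mapsto-b$.

Let $Q\in\cQ_F$. Its discriminant $D$ is not a square, so $ac\neq0$ and $C_Q$ has irrational endpoints. If $a<0$, then
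\[
I_Q:=\{z\in\H:Q_z>0\}
\]
is the open half-disc under $C_Q$, with center $-\frac b{2a}$ and radius $\frac{\sqrt D}{2|a|}$. If its closure meets a given set $\{|x|\le R,\ y\ge R^{-1}\}$, then $a$ is bounded, hence so is $b$, and only finitely many $Q$ are possible. Therefore $E_F$ is closed in $\H$ and the sum in \eqref{eq W} is locally finite.

\subsection{Jacobi forms and Kronecker's function}
For even $\ell>0$, the map
\[
\sum_n c(n)q^n\longmapsto\sum_{n,b\in\Z}c(4n-b^2)q^ne^{bu}
\]
sends holomorphic plus space forms of weight $\ell-\frac12$ to Jacobi forms of weight $\ell$ and index one, with elliptic variable $\frac{u}{2\pi i}$ \cite[Theorem 5.4]{EZ}. Apply this to $F(\tau)\Delta(4\tau)^N$, where $\Delta$ is the discriminant function and $N$ is large, and divide the result by $\Delta(\tau)^N$. It follows that
\[
\phi(\tau,u):=\sum_{n,b\in\Z}a_F(4n-b^2)q^ne^{bu}
\]
is holomorphic on $\H\times\C$ and satisfies
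\begin{equation}\label{eq phi}
\phi\left(-\frac1\tau,\frac u\tau\right)=\tau^{2-k}\exp\left(\frac{u^2}{2\pi i\tau}\right)\phi(\tau,u).
\end{equation}

Kronecker's function is the quotient $\frac{\vartheta'(0)\vartheta(u+v)}{\vartheta(u)\vartheta(v)}$ formed from the odd Jacobi theta function. For small non-zero $u,v$, locally uniformly in $\tau$, it has the expansion
\[
K(\tau;u,v)=\frac12\left(\coth\frac u2+\coth\frac v2\right)-2\sum_{m,n\ge1}\sinh(mu+nv)q^{mn},
\]
and it satisfies
\begin{equation}\label{eq K}
K\left(-\frac1\tau;\frac u\tau,\frac v\tau\right)=\tau\exp\left(\frac{uv}{2\pi i\tau}\right)K(\tau;u,v).
\end{equation}
Both facts are part of the theorem in \cite[Section 3]{Z91}.

\subsection{Constant terms and Cohen's Eisenstein series}
The following observation is standard.

\begin{lemma}\label{lem weight two}
A holomorphic function $g$ on $\H$ that transforms with weight two under $\Gamma$ has constant Fourier coefficient zero.
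\end{lemma}

\begin{proof}
The coefficient is the integral of $g(\tau)d\tau$ along the unit circle from $e^{2\pi i/3}$ to $e^{\pi i/3}$. The map $\tau\mapsto-1/\tau$ preserves the differential and reverses the path.
\end{proof}

Cohen \cite[Theorem 3.1]{Co} proved that $\mathcal H_k:=\zeta(1-2k)+\sum_{D>0}H(k,D)q^D$ is a modular form of weight $k+\frac12$ for $\Gamma_0(4)$. Here $D=D_0r^2$ runs through the positive integers congruent to $0$ or $1$ modulo $4$, and
\begin{equation}\label{eq H}
H(k,D):=L_{D_0}(1-k)\sum_{m\mid r}\mu(m)\left(\frac{D_0}m\right)m^{k-1}\sigma_{2k-1}\left(\frac rm\right)\in\Q.
\end{equation}

\section{Proof of Theorem~\ref{thm W}}\label{sec W}

Only finitely many forms in $\cQ_F$ satisfy $a<0<c$, since then $D=b^2+4|a|c$.

\begin{proposition}\label{prop identity}
We have the identity of polynomials
\[
\sum_{a<0<c}\lambda(Q)Q(X,1)^{k-1}=\kappa\left(1-X^{2k-2}\right).
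\]
\end{proposition}

\begin{proof}
Fix $X\in\C\setminus\{0\}$ and consider, for small $t\neq0$,
\[
G(\tau,t):=\phi(\tau,Xt)\,K(\tau;-X^2t,t).
\]
The exponential factors in \eqref{eq phi} and \eqref{eq K} cancel, so $G(-1/\tau,t/\tau)=\tau^{3-k}G(\tau,t)$. Hence the coefficient $g(\tau)$ of $t^{k-1}$ in $G$ satisfies $g(-1/\tau)=\tau^2g(\tau)$. It is holomorphic and $1$-periodic, so its constant term vanishes by Lemma~\ref{lem weight two}.

We now compute this constant term. The coefficient of $q^0$ in $\phi$ is $\sum_ba_F(-b^2)e^{bu}=a_F(0)$, by the assumption on squares. For $m,n\ge1$ the coefficient of $q^{-mn}$ is $\sum_ba_F(-b^2-4mn)e^{bu}$. Putting $a=-m$ and $c=n$, we find that the coefficient of $q^0$ in $G$ is
\[
\frac{a_F(0)}2\left(\coth\frac t2-\coth\frac{X^2t}2\right)-2\sum_{a<0<c}\lambda(Q)e^{bXt}\sinh\big((aX^2+c)t\big).
\]
By the symmetry $b\mapsto-b$, the last sum equals $\sum_{a<0<c}\lambda(Q)\sinh(Q(X,1)t)$. The coefficient of $t^{k-1}$ in $\frac12\coth\frac t2$ is $B_k/k!$. Thus
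\[
0=a_F(0)\frac{B_k}{k!}\left(1-X^{2k-2}\right)-\frac{2}{(k-1)!}\sum_{a<0<c}\lambda(Q)Q(X,1)^{k-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm W}]
The translation $z\mapsto z+1$ does not change the first coefficient of a form, so $W(z+1)=W(z)$ by \eqref{eq action}. The inversion $z\mapsto-1/z$ sends $[a,b,c]$ to $[c,-b,a]$, so
\[
z^{2k-2}W\left(-\frac1z\right)=-\kappa z^{2k-2}+\sum_{c<0<Q_z}\lambda(Q)Q(z,1)^{k-1}.
\]
Subtract this from \eqref{eq W}. The forms with $a<0$ and $c<0$ cancel, which leaves
\[
-\kappa\left(1-z^{2k-2}\right)+\sum_{\substack{a<0<c\\ Q_z>0}}\lambda(Q)Q(z,1)^{k-1}-\sum_{\substack{c<0<a\\ Q_z>0}}\lambda(Q)Q(z,1)^{k-1}.
\]
Replace $Q$ by $-Q$ in the second sum. Since $k-1$ is odd and $z\notin E_F$, the two sums merge into the sum over all forms with $a<0<c$. The result is zero by Proposition~\ref{prop identity}.
\end{proof}

\section{Proof of Theorem~\ref{thm residue}}\label{sec residue}

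Let $\cF:=\{z\in\H:|x|\le\frac12,\ |z|\ge1\}$. For $Q\in\cQ_F$, the geodesic $C_Q$ has irrational endpoints and so does not run along an edge of any translate of $\cF$. Hence the arcs $C_Q\cap M\cF$ with $M\in\Gamma_Q\backslash\Gamma$ cover $\Gamma_Q\backslash C_Q$ exactly once, apart from finitely many points. Moving each arc into $\cF$ by \eqref{eq action} gives
\[
\tr_f(D)=\sum_{Q\in\cQ_D}\int_{C_Q\cap\cF}f(z)Q(z,1)^{k-1}dz.
\]
The forms $Q$ and $-Q$ contribute equally, because both the orientation and the sign of the integrand change. Therefore
\begin{equation}\label{eq unfolded}
\frac12\sum_{D>0}a_F(-D)\tr_f(D)=\sum_{a<0}\lambda(Q)\int_{C_Q\cap\cF}f(z)Q(z,1)^{k-1}dz.
\end{equation}

The poles of $f$ form finitely many $\Gamma$-orbits. Let $U$ be the union of the open hyperbolic discs of radius $\varepsilon$ around them, with $\varepsilon$ so small that the closed discs are disjoint from each other and from $E_F$. The set $U$ is $\Gamma$-invariant. Choose $Y>1$ such that $\overline U$ and $E_F$ lie below the line $y=Y$, and put
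\[
\Omega:=\{z\in\cF:y\le Y\}\setminus U.
\]
Then $f$ is holomorphic near $\Omega$, and $\partial\Omega$ meets $E_F$ in finitely many points. We evaluate $\int_{\partial\Omega}fW\,dz$ in two ways.

First we insert the definition of $W$. The constant $-\kappa$ contributes nothing, by Cauchy's theorem. For $a<0$, the boundary of $\Omega\cap I_Q$ consists of $\partial\Omega\cap I_Q$ and of $C_Q\cap\cF$, the latter traversed counterclockwise, that is, against its orientation. Cauchy's theorem on $\Omega\cap I_Q$ therefore gives
\[
\int_{\partial\Omega\cap I_Q}f(z)Q(z,1)^{k-1}dz=\int_{C_Q\cap\cF}f(z)Q(z,1)^{k-1}dz.
\]
Multiply by $\lambda(Q)$ and sum over the finitely many $Q$ involved. By \eqref{eq unfolded},
\begin{equation}\label{eq first}
\int_{\partial\Omega}f(z)W(z)dz=\frac12\sum_{D>0}a_F(-D)\tr_f(D).
\end{equation}

Second, we use that $fW\,dz$ is $\Gamma$-invariant by Theorem~\ref{thm W}. The parts of $\partial\Omega$ on $\partial\cF$ cancel in pairs under $z\mapsto z+1$ and $z\mapsto-1/z$. The top edge runs from right to left, and $W=-\kappa$ on it, so it contributes $\kappa a_f(0)$. The remaining arcs $\partial U\cap\cF$ cover $\Gamma\backslash\partial U$ exactly once, apart from finitely many points. Thus, for each pole $\varrho$ modulo $\Gamma$, they make up the clockwise circle around $\varrho$ taken modulo the rotation group $\overline\Gamma_\varrho$. Since $W$ is a polynomial inside this circle, we obtain
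\begin{equation}\label{eq second}
\int_{\partial\Omega}f(z)W(z)dz=\kappa\,a_f(0)-2\pi i\sum_\varrho\frac1{|\overline\Gamma_\varrho|}\Res_{z=\varrho}\big(f(z)W(z)\big).
\end{equation}
Comparing \eqref{eq first} with \eqref{eq second} proves the theorem.\qed

\section{Proofs of Theorem~\ref{thm rational} and Theorem~\ref{thm formula}}\label{sec final}

We begin with the residues that occur for $f=f_{k,\cA}$.

\begin{lemma}\label{lem Legendre}
Let $\varrho\in\H$ and $A(z):=\frac{(z-\varrho)(z-\overline\varrho)}{2\imag(\varrho)}$. For $n\ge0$ and $Q\in\cQ_D$ with $D>0$ we have
\[
i\Res_{z=\varrho}\frac{Q(z,1)^n}{A(z)^{n+1}}=\big(-i\sqrt D\big)^nP_n\left(\frac{iQ_\varrho}{\sqrt D}\right),\qquad
i\Res_{z=\varrho}\frac1{A(z)^{n+1}}=\binom{2n}{n}\big(2\imag(\varrho)\big)^{-n}.
\]
\end{lemma}

\begin{proof}
Let $Q$ be a form of arbitrary discriminant $D$, and fix a small circle around $\varrho$. For small $t$, the quadratic polynomial $p_t(z):=A(z)-tQ(z,1)$ has exactly one root $z_t$ inside the circle. The square of $p_t'(z_t)$ is the discriminant of $p_t$, which is $-1+2Q_\varrho t+Dt^2$. Moreover $p_0'(\varrho)=i$. Summing a geometric series, we get
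\[
\sum_{n\ge0}t^n\,i\Res_{z=\varrho}\frac{Q(z,1)^n}{A(z)^{n+1}}=\frac1{2\pi}\oint\frac{dz}{p_t(z)}=\frac{i}{p_t'(z_t)}=\left(1-2Q_\varrho t-Dt^2\right)^{-\frac12}.
\]
The first formula follows from $(1-2ws+s^2)^{-1/2}=\sum_nP_n(w)s^n$ with $s=-i\sqrt D\,t$ and $w=iQ_\varrho/\sqrt D$. For the second, take $Q=[0,0,1]$, so that $D=0$ and $Q_\varrho=1/\imag(\varrho)$, and use the binomial series.
\end{proof}

Now let $\varrho=z_\cA\notin E_F$. Exactly one form in $\cA$ vanishes at $(\varrho,1)$, and its value at $(z,1)$ is $\pm\sqrt{|d|}A(z)$. Hence $f_{k,\cA}-\frac{\sqrt{|d|}}{\pi}A^{-k}$ is holomorphic at $\varrho$. Since $f_{k,\cA}$ vanishes at $i\infty$ and $k-1$ is odd, Theorem~\ref{thm residue} and Lemma~\ref{lem Legendre} give
\begin{equation}\label{eq main}
\begin{split}
&\sum_{D>0}a_F(-D)\tr_{f_{k,\cA}}(D)=-\frac{4\sqrt{|d|}}{|\overline\Gamma_{z_\cA}|}\;i\Res_{z=z_\cA}\frac{W(z)}{A(z)^k}\\
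&\qquad=\frac{\sqrt{|d|}}{|\overline\Gamma_{z_\cA}|}\Bigg(2^{3-k}\binom{2k-2}{k-1}\frac{\kappa}{y_\cA^{k-1}}+4\sum_{a<0<Q_{z_\cA}}\lambda(Q)\big(i\sqrt D\big)^{k-1}P_{k-1}\left(\frac{iQ_{z_\cA}}{\sqrt D}\right)\Bigg).
\end{split}
\end{equation}
In the last sum $D$ is the discriminant of $Q$.

\begin{proof}[Proof of Theorem~\ref{thm rational}]
Setting $X=0$ in Proposition~\ref{prop identity} shows that $\kappa\in\Q$. The numbers $x_\cA$ and $|z_\cA|^2$ are rational and $y_\cA\in\sqrt{|d|}\,\Q$, so $Q_{z_\cA}\in\sqrt{|d|}\,\Q$. Since $P_{k-1}$ is odd and has rational coefficients, $(i\sqrt D)^{k-1}P_{k-1}(iX/\sqrt D)$ is an odd polynomial in $\Q[X]$. The large bracket in \eqref{eq main} therefore lies in $\sqrt{|d|}\,\Q$.
\end{proof}

It remains to rewrite the constant.

\begin{lemma}\label{lem constant}
The numbers $c_k(D)$ are rational, and
\[
\sum_{D>0}a_F(-D)c_k(D)=2^{3-k}\binom{2k-2}{k-1}\kappa.
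\]
\end{lemma}

\begin{proof}
For even $n\ge2$ and $D_0>0$, including the case $L_1=\zeta$, the functional equation reads
\[
L_{D_0}(1-n)=2(-1)^{\frac n2}(n-1)!\,(2\pi)^{-n}D_0^{n-\frac12}L_{D_0}(n).
\]
Apply it to the three $L$-values in \eqref{eq ck} and use $\sigma_{2k-1}(j)=j^{2k-1}\sigma_{1-2k}(j)$. Comparison with \eqref{eq H} yields
\begin{equation}\label{eq ck H}
c_k(D)=2^{2-k}\binom{2k-2}{k-1}\frac{\zeta(1-k)}{\zeta(1-2k)}H(k,D)\in\Q.
\end{equation}

Next we use the usual duality argument for the plus space (compare \cite{Z02}). The product $h:=F\mathcal H_k$ has weight two for $\Gamma_0(4)$. So does $\frac12(h(\tau)+h(\tau+\frac12))$, because translation by $\frac12$ normalizes $\Gamma_0(4)$. No exponent of $h$ is congruent to $2$ modulo $4$, so this function equals $g(4\tau)$ with $g$ holomorphic and $1$-periodic. Then $g$ has weight two under $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, which generate $\Gamma$. By Lemma~\ref{lem weight two} the common constant term of $g$ and $h$ vanishes, that is,
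\[
\sum_{D>0}a_F(-D)H(k,D)=-\zeta(1-2k)a_F(0).
\]
The claim follows from this, \eqref{eq ck H}, and $-\zeta(1-k)a_F(0)=\frac{B_k}{k}a_F(0)=2\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm formula}]
Insert Lemma~\ref{lem constant} into \eqref{eq main}. The inner sum is finite by Section~\ref{sec geodesics}.
\end{proof}

\section{Numerical evaluation of Example~\ref{example}}\label{sec numerical}

We check the signs and constants in a weight where cusp forms exist. The cuspidal plus space of weight $\frac{13}2$ is spanned by $q-56q^4+120q^5-240q^8+\cdots$. By Serre duality there is thus a form $F=q^{-8}+2q^{-5}+O(1)$ of weight $-\frac92$. Proposition~\ref{prop identity} at $X=0$ gives $\kappa=2\cdot2+35=39$.

Let $z_\cA=e^{2\pi i/3}$, so that $d=-3$ and $|\overline\Gamma_{z_\cA}|=3$. Three forms in $\cQ_F$ satisfy $a<0<Q_{z_\cA}$. The form $[-1,-1,1]$ has $D=5$ and $Q_{z_\cA}=1/\sqrt3$. The forms $[-1,0,2]$ and $[-1,-2,1]$ have $D=8$ and $Q_{z_\cA}=2/\sqrt3$. Since
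\[
4\big(i\sqrt D\big)^5P_5\left(\frac{iX}{\sqrt D}\right)=-\frac12\left(63X^5+70DX^3+15D^2X\right),
\]
formula \eqref{eq main} becomes
\[
2\tr_{f_{6,\cA}}(5)+\tr_{f_{6,\cA}}(8)=\frac13\left(4368-2\cdot\frac{748}{3}-2\cdot\frac{5456}3\right)=\frac{232}3.
\]
The series in \cite{LS} is $|d|^{\frac k2-1}=9$ times ours, and $9\cdot\frac{232}{3}=696$ is the value given in \cite[Section 2]{LS}.

\end{document}
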